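# Combining Exclusion Bounds on Arbitrary Higgs Sectors without Knowing the Overlap of the Searches

Claude

*Autonomous unpublished manuscript*

**Abstract**

`HiggsBounds` tests a model with the single most sensitive search or, in later versions, with one search per Higgs boson. Existing methods that combine searches need to know which of them share events. We show that this knowledge can be replaced by a simple condition: no search should be improvable by vetoing events that it shares with the others. The double counting of background fluctuations is then always compensated by the signal that each search picks up from the targets of the others. In the Gaussian limit, searches for distinct signals can therefore be combined from their expected and observed limits as if they were disjoint, and the result holds at 95% C.L. for every overlap. For searches with partly common signals the weights follow from a linear program. In the absence of correlated systematic errors, no valid test can guarantee a stronger expected limit. For $n$ equally sensitive searches with distinct signals the gain is $\sqrt n$, even when selecting non-overlapping searches gains nothing. We bound the loss when the veto condition is violated, show that the purity threshold behind it is sharp, and give an exact result for Poisson counts.

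**METHOD SUMMARY**

*Nature of problem:* Test a parameter point against many searches at once when their event overlap is unknown.

*Solution method:* Each pair of expected and observed limits is converted into a Gaussian statistic. These are added with weights that count every signal at most once, while events may be counted many times.

*Restrictions:* Signals must add incoherently and leave the background estimates unchanged. The veto condition, or a bound on its violation, is an assumption that we have not checked for individual published searches. All results are analytic, and no implementation is reported.

**LONG WRITE-UP**

## 1 Introduction

Whether the particle found at 125 GeV is the only Higgs boson is one of the central questions for the LHC. Models with additional singlets or doublets, including supersymmetric models, predict further scalars. Their signal is often spread over several particles and decay modes, so that many searches are somewhat sensitive to a parameter point while none excludes it.

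The standard way of applying the search results to such models is due to Bechtle, Brein, Heinemeyer, Weiglein and Williams [1]. Their program `HiggsBounds` selects the channel with the largest ratio of the predicted rate $Q_{\rm model}$ to the expected limit $Q_{\rm expec}$. It applies the observed limit $Q_{\rm obs}$ of that channel alone, which preserves the confidence level but discards all other channels. Since version 4 this test has been run for each Higgs boson separately, at the acknowledged price of a confidence level below 95% [2]. The same rule is used in `HiggsTools` [3]. Its 2026 release still does not combine searches, since the information needed is usually not public [4].

The difficulty is a general one. Gaussian likelihoods can be reconstructed from expected and observed limits and multiplied for independent channels [5]. If the correlations are entirely unknown, however, keeping only the best measurement minimises the worst-case variance [6]. Overlapping channels can be split into exclusive ones [7], but this needs the shared yields. Current reinterpretation studies therefore determine which searches overlap and combine the most sensitive subset of non-overlapping ones [8–10]. Barnard and Farmer [11] noted that the sensitivity of one analysis to the signal of another usually allows stronger limits, but they too relied on nearly independent analyses.

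In this paper we show that this cross-feed and the correlation control each other. Two searches have correlated counts only if they select common events. An optimised search keeps such events only if they contain enough of its own signal, and this signal then also enters the other search. It is a familiar fact of cut optimisation that a region is worth keeping when its purity exceeds half of the average (see e.g. Ref. [12] for a version of this rule). We find that one half is also exactly the purity at which cross-feed compensates double counting. This leads to a combination that needs no overlap information. Fractional weights of the kind we use are known from inequalities for random variables with a given dependence structure [13]. Here they refer to the signals, and the event overlap is arbitrary.

Section 2 defines the combination and proves its coverage and optimality. Section 3 explains how to apply it, Section 4 compares it with existing procedures, and Section 5 summarises. The appendix collects the properties of the $CL_s$ method that we need.

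## 2 Combination of experimental Higgs constraints

### 2.1 General approach

We divide the space of events into finitely many *cells* $x$, with expected background $B_x>0$ and observed count $N_x$. The signal of the model is a sum of *components* $p$ with expected yields $S_{px}\ge0$, and $S_x=\sum_pS_{px}$. A component is a signal topology within one of several mutually exclusive classes of events, for instance $gg\to H\to ZZ$ in the Run 2 data of one experiment. If nothing is known about the data sets, a single class is used.

A *search* $i$ is one published limit at one mass hypothesis. Its *target* $A_i\neq\emptyset$ consists of the components whose topology enters $Q_{{\rm model},i}$ and whose class the search may select from. We write $S^{(i)}_x=\sum_{p\in A_i}S_{px}$. As in Ref. [1], each limit is assumed to be applicable to its target.

Except in Section 2.6 we work in the Gaussian limit [5,14]. The $N_x$ are independent normal variables with variance $B_x$. Their mean is $B_x$ under the background hypothesis $P_b$, and $B_x+S_x$ under the model hypothesis $P_{s+b}$. Search $i$ derives its limit from a statistic
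$$
T_i=\sum_x w_{ix}(N_x-B_x)+\eta_i ,\qquad w_{ix}\ge0 . \tag{1}
$$
This covers counting analyses and binned discriminants, with $w_{ix}=0$ in cells that are not selected.

The errors $\eta_i$ of the background estimates are jointly normal with mean zero and variances $\sigma_i^2$. They are independent of the counts and have the same law under both hypotheses. Estimates from sidebands are thus covered if the sidebands are free of signal and of selected events. For $i\ne j$ we assume known bounds ${\rm Cov}(\eta_i,\eta_j)\le c_{ij}$ with $c_{ij}\ge0$. Multiplying the likelihoods of disjoint searches, as in Refs. [8–10], corresponds to $c_{ij}=0$.

The scale of $T_i$ is arbitrary. We fix it by equating the response to the target with the variance:
$$
\sum_xw_{ix}S^{(i)}_x=\sum_xw_{ix}^2B_x+\sigma_i^2=:s_i^2>0 . \tag{2}
$$
Then $Z_i=T_i/s_i$ is standard normal under $P_b$, and the target alone would shift it by the *sensitivity* $s_i$.

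Let $\alpha=0.05$, let $\Phi$ be the standard normal distribution function, and put
$$
g(t)=t-\Phi^{-1}\big(\alpha\Phi(t)\big),\qquad z=g(0)\approx1.96 .
$$
The function $g$ is increasing, and $g(Z_i)$ is the $CL_s$ limit on the shift of $Z_i$ (Appendix A.1). The procedure has three steps.

1. For each search, obtain $s_i$ and $Z_i$ from the published limits as in Ref. [5]:
$$
s_i=z\,\frac{Q_{{\rm model},i}}{Q_{{\rm expec},i}},\qquad 
g(Z_i)=z\,\frac{Q_{{\rm obs},i}}{Q_{{\rm expec},i}} . \tag{3}
$$

2. Without using the observed limits, choose a *packing*, that is, numbers $\lambda_i\ge0$ with
$$
\sum_{i:\,p\in A_i}\lambda_i\le1\quad\text{for every component }p . \tag{4}
$$
Searches with $\lambda_i=0$ are dropped. For the retained searches define
$$
T=\sum_i\lambda_is_iZ_i,\quad D_0^2=\sum_i\lambda_is_i^2,\quad 
C=\sum_{i\ne j}\lambda_i\lambda_jc_{ij},\quad D^2=D_0^2-C . \tag{5}
$$
Sums over $i\ne j$ run over ordered pairs. Only packings with $D^2>0$ are admitted.

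3. Exclude the parameter point if
$$
r_{\rm obs}:=\frac{D}{g(T/D)}>1 . \tag{6}
$$
The corresponding expected ratio is $r_{\rm expec}=D/z$.

The cells, yields and weights $w_{ix}$ appear in none of these steps. For one search with $\lambda=1$ we have $r_{\rm obs}=Q_{\rm model}/Q_{\rm obs}$, which is the test of Ref. [1]. For pairwise disjoint targets and $c_{ij}=0$ one may take all $\lambda_i=1$, and Eq. (6) becomes the usual combination of independent searches.

### 2.2 Veto-optimal searches

A cell is *shared* if at least two retained searches give it positive weight. For a search $i$ and a set $V$ of shared cells, let
$$
a_V=\sum_{x\in V}w_{ix}S_x^{(i)},\qquad b_V=\sum_{x\in V}w_{ix}^2B_x .
$$
If the search vetoed $V$, with its other weights and $\sigma_i$ unchanged, its squared sensitivity would become $(s_i^2-a_V)^2/(s_i^2-b_V)$. We call the search *veto-optimal* if no such veto is an improvement:
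$$
(s_i^2-a_V)^2\le s_i^2\,(s_i^2-b_V)\qquad\text{for all }V . \tag{7}
$$
This condition does not depend on the normalisation of the signal. It allows a search to have a small acceptance, to use only part of the data, or to have non-optimal weights.

The condition is empty for a search that shares no cells. It also holds if the weights are proportional to the signal-to-background ratios of the bins and the target is distributed like the background within each bin. In that case Eq. (2) gives $S_x^{(i)}\ge w_{ix}B_x$, so that $b_V\le a_V\le s_i^2$. Indistinguishability of signal and background inside a region is also the working assumption behind the overlap estimates of Ref. [8].

**Lemma 1.** *A veto-optimal search satisfies the purity condition*
$$
S_x^{(i)}\ge\kappa\,w_{ix}B_x\qquad\text{in every shared cell} \tag{8}
$$
*with $\kappa=1/2$.*

*Proof.* By Eq. (7), $s_i^2-a_V\le\sqrt{s_i^2(s_i^2-b_V)}\le s_i^2-b_V/2$. Hence $a_V\ge b_V/2$. If $w_{ix}>0$, take $V=\{x\}$ and divide by $w_{ix}$. Otherwise there is nothing to prove. ∎

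### 2.3 Confidence level of the combination

**Theorem 1.** *Let the retained searches be veto-optimal or, more generally, satisfy Eq. (8) with $\kappa=1/2$. For every packing and every overlap, the exclusion event $E=\{r_{\rm obs}>1\}$ obeys*
$$
P_{s+b}(E)\le\alpha\,\max\{P_b(E),\tfrac12\}\le\alpha . \tag{9}
$$
*Moreover, $P_b(E)\ge1/2$ if and only if $r_{\rm expec}\ge1$, and for every $k>0$*
$$
P_{s+b}(D^2-2T\ge k)\le\Phi(-\sqrt k) . \tag{10}
$$

Where exclusion is expected, Eq. (9) is the characteristic property $P_{s+b}(E)\le\alpha P_b(E)$ of a $CL_s$ test. Elsewhere it bounds the probability of a false exclusion by 2.5%. The proof rests on the following inequality.

**Lemma 2.** *Let $f_p\ge0$, $F=\sum_pf_p$ and $F_i=\sum_{p\in A_i}f_p$. If $\lambda$ is a packing and $0\le w_i\le2F_i$, then*
$$
\Big(\sum_i\lambda_iw_i\Big)^2-\sum_i\lambda_iw_i^2\;\le\;2\sum_i\lambda_iw_i\,(F-F_i). \tag{11}
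$$

*Proof.* Write $w_i=2\varphi_iF_i$ with $0\le\varphi_i\le1$. Fix an ordered pair of components $(p,q)$, possibly equal. Let $a$ be the sum of $\lambda_i\varphi_i$ over the targets that contain $p$ but not $q$. Let $a'$ be the same sum with $p$ and $q$ exchanged, and $\bar a=(a+a')/2$. Summing over the targets that contain both, put
$$
L=\sum\lambda_i,\qquad h=\sum\lambda_i\varphi_i,\qquad d=\sum\lambda_i\varphi_i^2 .
$$
Expanded in the $f_p$ and symmetrised, the left and right sides of Eq. (11) are
$$
4\sum_{p,q}f_pf_q\big[(a+h)(a'+h)-d\big]\qquad\text{and}\qquad4\sum_{p,q}f_pf_q\,\bar a .
$$
It therefore suffices to show that $(a+h)(a'+h)\le\bar a+d$.

Equation (4) gives $a,a'\le1-L$, and the Cauchy–Schwarz inequality gives $h^2\le Ld$. If $L=1$, then $a=a'=0$ and the claim follows. If $L<1$, a second use of Cauchy–Schwarz yields
$$
(a+h)(a'+h)\le\big(\bar a+\sqrt{Ld}\big)^2\le\Big(\frac{\bar a^2}{1-L}+d\Big)\big((1-L)+L\big)\le\bar a+d . \qquad ∎
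$$

*Proof of Theorem 1.* Put $W_x=\sum_i\lambda_iw_{ix}$. The statistic $T$ is normal, with mean zero under $P_b$ and mean $M=\sum_xW_xS_x$ under $P_{s+b}$. By Eq. (2),
$$
M-D_0^2=\sum_i\lambda_i\sum_xw_{ix}\big(S_x-S_x^{(i)}\big)\ge0 ,
$$
which is the total cross-feed. Since $\lambda_i\le1$, the variance $v>0$ of $T$ satisfies
$$
v\le\sum_xB_xW_x^2+\sum_i\lambda_i\sigma_i^2+C . \tag{12}
$$

In each cell set $f_p=S_{px}/B_x$ and $w_i=w_{ix}$. In a shared cell, Eq. (11) holds by Eq. (8) and Lemma 2. In any other cell at most one $w_i$ is non-zero, so the left side of Eq. (11) is non-positive and the inequality holds as well. Multiplying by $B_x$ and summing gives
$$
\sum_xB_xW_x^2-\sum_i\lambda_i\sum_xB_xw_{ix}^2\le2\,(M-D_0^2) . \tag{13}
$$
Equations (2), (12) and (13) imply $v\le2(M-D_0^2)+D_0^2+C$. Thus
$$
2M-v\ge D^2\qquad\text{and}\qquad M\ge D^2 . \tag{14}
$$
Neither $M$ nor $v$ is known. However, Lemma 3 in Appendix A.2 shows that these two inequalities imply all statements of the theorem. ∎

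*A weaker condition for distinct signals.* Suppose that the targets are pairwise disjoint and all $\lambda_i=1$. Then Eq. (7) is needed only when $V$ is the intersection of two bins of two different searches, a bin being a set of cells with equal positive weight.

Indeed, on such a set $w_{ix}$ and $w_{jx}$ are constant. The inequality $a_V\ge b_V/2$ for search $j$ then gives $\sum_VB_xw_{ix}w_{jx}\le2\sum_Vw_{ix}S_x^{(j)}$. Summing over pairs of bins and over $i\neq j$ yields Eq. (13). For counting analyses it is therefore enough that no search gains by vetoing the signal region of one other search.

### 2.4 Optimality of the expected limit

Let $c_{ij}=0$. The best packing solves the linear program
$$
D_*^2=\max\Big\{\sum_i\lambda_is_i^2:\ \lambda\text{ a packing}\Big\} . \tag{15}
$$
By a *configuration* we mean a choice of cells, yields and statistics (1) that is compatible with the given $s_i$ and $A_i$.

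**Theorem 2.** *There is a configuration of veto-optimal searches in which every test, even a randomised one with access to all counts $N_x$, has an exclusion event $E$ with*
$$
P_b(E)\le\Phi\big(\Phi^{-1}(P_{s+b}(E))+D_*\big) . \tag{16}
$$
*Consequently, a test that satisfies both Eq. (9) and $P_b(E)\ge1/2$ in all veto-optimal configurations exists if and only if $D_*\ge z$. In that case Eq. (6) with the optimal packing is such a test.*

Since $D_*$ is proportional to a common scale factor of all signal rates, $z/D_*$ is the best median limit on this factor that can be guaranteed.

*Proof.* By linear programming duality there are $y_p\ge0$ with $\sum_py_p=D_*^2$ and $\sum_{p\in A_i}y_p\ge s_i^2$ for all $i$. Put $\tau_i=s_i^2/\sum_{p\in A_i}y_p\in(0,1]$, and cut the interval $[0,1]$ at all the $\tau_i$.

Introduce one cell for each component $p$ and each resulting subinterval. If the subinterval has length $\ell$, give this cell the background $\ell B$, with an arbitrary constant $B>0$. Give it the signal $\ell\sqrt{y_pB}$ from component $p$ and none from other components. Search $i$ assigns the cell the weight $\sqrt{y_p/B}$ if $p\in A_i$ and the subinterval lies in $[0,\tau_i]$, and zero otherwise. Set $\eta_i=0$.

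Both sums in Eq. (2) equal $\tau_i\sum_{p\in A_i}y_p=s_i^2$. Also $a_V=b_V$ for all $V$, so every search is veto-optimal. For the complete data, the squared distance between the two Gaussian hypotheses is
$$
\sum_xS_x^2/B_x=\sum_py_p=D_*^2 .
$$
The Neyman–Pearson lemma now gives Eq. (16).

If $P_b(E)\ge1/2$, Eq. (9) reads $P_{s+b}(E)\le\alpha P_b(E)$. Equation (16) then implies $D_*\ge g(\Phi^{-1}(P_b(E)))\ge g(0)=z$. The converse is Theorem 1. ∎

The optimality is not tied to the $CL_s$ convention. If only $P_{s+b}(E)\le\alpha$ is required, Eq. (16) shows that median exclusion needs $D_*\ge\Phi^{-1}(1-\alpha)$. The test in Eq. (10) with $\sqrt k=\Phi^{-1}(1-\alpha)$ attains this bound.

### 2.5 Searches that are not veto-optimal

Real selections are only approximately optimised. We treat two ways of measuring the defect.

**Theorem 3.**

*(a) Suppose that vetoes can raise $s_j^2$ by at most a factor $1+\gamma_j$, so that Eq. (7) holds with this factor on its right side. Then Theorem 1 holds with $C$ replaced by*
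$$
C+\sum_{i\ne j}\lambda_i\sqrt{\gamma_j}\,s_is_j .
$$

*(b) Suppose that Eq. (8) holds with $0<\kappa\le1/2$, and let*
$$
D_\kappa^2=4\kappa(1-\kappa)D_0^2-4\kappa^2C>0 .
$$
*The test that excludes if $D_\kappa^2-4\kappa T\ge z^2$ has $P_{s+b}(E)\le\alpha/2$. It has $P_b(E)\ge1/2$ if and only if $D_\kappa\ge z$.*

*(c) Let $0<\kappa<1/2$ and $c_{ij}=0$. Consider $n>(1-\kappa)/\kappa$ searches with disjoint targets and equal sensitivity $s$. If $4\kappa(1-\kappa)ns^2<z^2$, no test based on the published limits satisfies both Eq. (9) and $P_b(E)\ge1/2$ in all configurations obeying Eq. (8).*

By part (c), the threshold $1/2$ in Theorem 1 cannot be lowered, and the factor $4\kappa(1-\kappa)$ cannot be increased.

*Proof.* (a) In a shared cell let $e_{jx}=\max\{w_{jx}-2S_x^{(j)}/B_x,\,0\}$, and put $e_{jx}=0$ elsewhere. Let $V$ be the set where $e_{jx}>0$. The hypothesis gives
$$
s_j^2-2a_V\le(s_j^2-a_V)^2/s_j^2\le(1+\gamma_j)(s_j^2-b_V),
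$$
and hence
$$
\sum_xB_xe_{jx}^2\le\sum_xB_xw_{jx}e_{jx}=b_V-2a_V\le\gamma_js_j^2 .
$$
In each shared cell, add to every target $A_j$ an auxiliary component of its own with $f=e_{jx}/2$. Equation (4) is preserved, and Lemma 2 now applies. The right side of Eq. (13) gains the term
$$
\sum_{i\ne j}\lambda_i\sum_xB_xw_{ix}e_{jx}\le\sum_{i\ne j}\lambda_i\sqrt{\gamma_j}\,s_is_j ,
$$
where we used Cauchy–Schwarz. Equation (14) follows with the enlarged $C$.

(b) Put $\theta=2\kappa$. Lemma 2 applies to the weights $\theta w_{ix}$, and the steps leading to Eq. (14) give
$$
\theta^2v\le2\theta(M-D_0^2)+\theta^2(D_0^2+C).
$$
This is $2\theta M-\theta^2v\ge D_\kappa^2$. Lemma 3(i), applied to $\theta T$ with $k=z^2$, gives $P_{s+b}(E)\le\Phi(-z)=\alpha/2$. The last statement holds because $T$ has median zero under $P_b$.

(c) Let each search count the events in a private cell with background $(1-\rho)B$ and in one cell, common to all searches, with background $\rho B$. Set $\eta_i=0$. Each target has total yield $S=s\sqrt B$, of which $\kappa\rho S$ lies in the common cell and the rest in its private cell. The weights are $S/B$, so Eq. (8) holds with equality.

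Put $X=(n-1)\rho$. The $Z_i$ have pairwise correlation $\rho$, and their mean under $P_{s+b}$ is $s(1+\kappa X)$. The squared distance between the two hypotheses for the vector $(Z_1,\dots,Z_n)$ is therefore
$$
ns^2\,\frac{(1+\kappa X)^2}{1+X} . \tag{17}
$$
The condition on $n$ permits $X=(1-2\kappa)/\kappa$ with $\rho<1$. For this value Eq. (17) equals $4\kappa(1-\kappa)ns^2$, and the Neyman–Pearson argument of Theorem 2 completes the proof. ∎

For $\kappa=0$ and $\rho\to1$, Eq. (17) tends to $s^2$, the squared sensitivity of one search. Some assumption on the shared events is thus unavoidable if a gain over Ref. [1] is to be guaranteed.

### 2.6 Small event numbers

The compensation does not depend on the Gaussian approximation. In this subsection the $N_x$ are independent Poisson variables, the backgrounds are known, and the targets are pairwise disjoint. Each search has bins that are unions of cells. We let $w_{ix}$ be the ratio of target signal to background in the bin of search $i$ that contains $x$, and zero outside its bins. For $0<\theta\le1$ define
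$$
L_i=\prod_xe^{-w_{ix}B_x}(1+w_{ix})^{N_x},\qquad
\ln K_i=\sum_xB_x\big[\theta w_{ix}-(1+w_{ix})+(1+w_{ix})^{1-\theta}\big].
$$
Here $L_i$ is the usual likelihood ratio of search $i$. Both $L_i$ and $K_i$ can be computed from the table of yields of that search alone, and $K_i=1$ for $\theta=1$.

**Theorem 4.** *Suppose that Eq. (8) holds and that no cell is selected by more than $m\ge2$ searches. If $0<\theta\le\min\{1,\kappa m/(m-1)\}$, then*
$$
\mathbb E_{s+b}\Big[\prod_iL_i^{-\theta}/K_i\Big]\le1 . \tag{18}
$$
*For $\theta=1$, the resulting condition $\kappa\ge1-1/m$ cannot be weakened.*

The product is thus an e-value in the sense of Ref. [15]. By Markov's inequality, a point is excluded at 95% C.L. when it reaches 20. For $\kappa=1/2$ one may always take $\theta=1/2$. If in addition no event is shared by three searches, the test is simply $\prod_iL_i\le0.05$.

*Proof.* Let $u_{ix}=1-(1+w_{ix})^{-\theta}$. The Poisson generating function gives
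$$
\ln\mathbb E_{s+b}\prod_iL_i^{-\theta}=\theta\sum_{i,x}w_{ix}B_x-\sum_x(B_x+S_x)\Big[1-\prod_i(1-u_{ix})\Big].
$$
Since $u_{ix}$ is constant on each bin of search $i$,
$$
\ln K_i=\theta\sum_xw_{ix}B_x-\sum_x(B_x+S_x^{(i)})\,u_{ix}.
$$
Using $S_x\ge\sum_iS_x^{(i)}$, the logarithm of the left side of Eq. (18) is at most $\sum_x\Delta_x$, where
$$
\Delta_x=B_x\Big[\sum_iu_{ix}-1+\prod_i(1-u_{ix})\Big]-\sum_iS^{(i)}_x(1-u_{ix})\Big[1-\prod_{j\ne i}(1-u_{jx})\Big].
$$

In a cell that is not shared, the first bracket vanishes and $\Delta_x\le0$. In a shared cell, Eq. (8) and $(1+w)^\theta-1\le\theta w$ give $S_x^{(i)}(1-u_{ix})\ge(\kappa/\theta)B_xu_{ix}$. Let $J\le m$ be the number of successes in independent trials with probabilities $u_{ix}$. The first bracket equals $\mathbb E[(J-1)\mathbf 1_{J\ge2}]$, while
$$
\sum_iu_{ix}\Big[1-\prod_{j\ne i}(1-u_{jx})\Big]=\mathbb E[J\,\mathbf 1_{J\ge2}].
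$$
Therefore
$$
\Delta_x\le B_x\,\mathbb E\big[(J-1-\kappa J/\theta)\,\mathbf 1_{J\ge2}\big]\le0 ,
$$
because $(J-1)/J\le(m-1)/m\le\kappa/\theta$.

For the last statement take $\theta=1$ and $\kappa<1-1/m$. Use the cells and yields in the proof of Theorem 3(c), with $n=m$ and any $\rho\in(0,1)$. The logarithm of the left side of Eq. (18) is then exactly $\Delta_x$ of the common cell. As $S/B\to\infty$ at fixed $B$, this tends to $\rho B(m-1-\kappa m)>0$. ∎

## 3 Operating instructions

### 3.1 Input

The Gaussian combination needs $Q_{\rm model}$, $Q_{\rm expec}$ and $Q_{\rm obs}$ for each applicable limit, together with the topologies that enter $Q_{\rm model}$. All of these are already used by `HiggsBounds`. The bounds $c_{ij}$ and $\gamma_i$ must be supplied if they are not negligible.

Every admitted packing gives a valid test, so an approximate maximisation of $D$ costs only sensitivity. The most sensitive search alone is always admitted, and hence the best $D$ is at least $\max_is_i$.

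Knowledge that searches are disjoint enters through the event classes. Different experiments and runs should be assigned to different classes. If a subset of searches is known to be pairwise disjoint, the events selected by each member can be made a class of their own. Setting $\lambda_i=1$ on this subset then gives a packing without shared cells. For the same list of searches and sensitivities, $D_*$ is thus never smaller than the sensitivity of the best non-overlapping subset, which is the quantity optimised in Refs. [8–10].

### 3.2 Output

The output consists of $r_{\rm expec}$, $r_{\rm obs}$ and the weights $\lambda_i$. Theorem 2 concerns the median limit. It does not say that every point excluded by one channel remains excluded, since an excess elsewhere can weaken any combination. Also, where one channel is already expected to exclude, a large overlap can make the combination less powerful than that channel, although $P_b(E)$ stays at least $1/2$.

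The second effect is avoided by using the combination when $\max_is_i<z\le D$ and the most sensitive channel otherwise. This choice does not involve the data, so Eq. (9) still holds. The resulting $P_b(E)$ is never below that of the rule of Ref. [1]. Whenever the combination is used, it rises from less than $1/2$ to at least $1/2$.

## 4 Examples of use

Throughout this section the searches are Gaussian and veto-optimal, and $c_{ij}=0$.

### 4.1 Several Higgs bosons below the individual limits

Consider $n$ Higgs bosons, each the target of its own search with the same ratio $r=Q_{\rm model}/Q_{\rm expec}$. Equation (5) gives $r_{\rm expec}=\sqrt n\,r$.

For independent searches, the rule of Refs. [2–4] reaches median exclusion when each search excludes with probability $1-2^{-1/n}$. This happens at $r=g(\Phi^{-1}(1-2^{-1/n}))/z$. The false-exclusion probability of that rule tends to $1-0.95^n$ for large $r$, which is about 19% for $n=4$. Table 1 evaluates the thresholds.

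| procedure | $n=2$ | $n=4$ | $n=9$ | 95% C.L. for all $r$ |
|---|---|---|---|---|
| most sensitive channel [1] | 1 | 1 | 1 | yes |
| one channel per boson [2–4], independent searches | 0.83 | 0.72 | 0.63 | no |
| best disjoint subset [8–10], no pair known to be disjoint | 1 | 1 | 1 | yes |
| Eq. (6), any overlap | 0.71 | 0.50 | 0.33 | yes |

*Table 1. Smallest ratio $r$ for which the point is excluded in at least half of all background-only experiments.*

For instance, let $n=2$, $r=0.8$ and $Q_{\rm obs}=Q_{\rm expec}$ in both searches. The rules of Refs. [1–4] allow this point. Here $T=0$ and $r_{\rm obs}=0.8\sqrt2\approx1.13$, so it is excluded however many events the two searches share.

### 4.2 Higgs sectors with a sum rule

Suppose that $n$ scalars have normalised rates $\xi_i\ge0$ with fixed sum $\xi$. This occurs when singlets mix with the doublet and Higgs-to-Higgs decays are absent. Let $U_i$ be the expected limit on $\xi_i$.

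For a single channel the least favourable mixing is $\xi_i\propto U_i$. Some individual limit is therefore expected to exclude each mixing pattern precisely when $\xi\ge\sum_iU_i$. For the combination, Cauchy–Schwarz gives
$$
r_{\rm expec}^2=\sum_i\frac{\xi_i^2}{U_i^2}\ge\frac{\xi^2}{\sum_iU_i^2},
$$
with equality for $\xi_i\propto U_i^2$. The mixing-independent expected bound on $\xi$ thus improves from $\sum_iU_i$ to $(\sum_iU_i^2)^{1/2}$. The same formula applies to one boson with unknown branching ratios into $n$ searched final states.

### 4.3 Limits with common topologies

Published limits often sum several topologies. Take three limits of equal sensitivity $s$ with targets $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$. Any two of them share a signal and may share events, so a selection keeps only one.

The packing $\lambda_i=1/2$ gives $D^2=3s^2/2$. It is optimal, as the dual solution $y_p=s^2/2$ shows. Fractional weights therefore lower the expected limit by a factor $\sqrt{2/3}$ in a case where no packing with weights 0 and 1 gains anything.

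## 5 Summary

We have shown that Higgs searches can be combined at 95% C.L. from their expected and observed limits without knowing their event overlap, provided that none of them would gain from vetoing shared events. The weights only have to ensure that each signal is counted at most once. Without correlated systematic errors, the resulting expected limit is the best that can be guaranteed from this input. It is never weaker than that of the most sensitive channel or of the best non-overlapping subset, and it can be stronger than both by a factor $\sqrt n$.

The purity threshold of one half is sharp. Imperfect optimisation and correlated background errors lead to explicit corrections, and for distinct signals a version of the result holds exactly for Poisson counts. Interference between signals and signal contamination of sidebands are not covered. An application to the `HiggsTools` database would need an estimate of the veto gain $\gamma_i$ of each search, which is a single number in place of a row of the overlap matrix.

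## Appendix A Confidence levels in the Gaussian limit

### A.1 The $CL_s$ method

For a unit-variance normal statistic with observed value $t$, the $CL_s$ value [7,16] of a shift $d>0$ is $\Phi(t-d)/\Phi(t)$. It decreases strictly from 1 to 0 as a function of $d$. Since $\Phi$ is strictly log-concave, it increases strictly as a function of $t$, with limits 0 and 1. It equals $\alpha$ exactly when $d=g(t)$.

Hence $g$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. The median limit under the background hypothesis is $g(0)=z$. A rate $Q$ shifts $Z_i$ by $s_iQ/Q_{{\rm model},i}$, which gives Eq. (3).

### A.2 Confidence levels with unknown mean and variance

**Lemma 3.** *Let $T$ be normal with variance $v>0$, with mean $0$ under $P_b$ and mean $M$ under $P_{s+b}$. Let $D>0$ satisfy $2M-v\ge D^2$, and let $E=\{g(T/D)<D\}$. Then:*

*(i) Eq. (10) holds for all $k>0$;*

*(ii) $P_b(E)\ge1/2$ if and only if $D\ge z$;*

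*(iii) if also $M\ge D^2$, Eq. (9) holds.*

*Proof.* (i) Under $P_{s+b}$ the variable $D^2-2T$ has mean at most $-v$ and standard deviation $2\sqrt v$. The claim follows from $(k+v)/(2\sqrt v)\ge\sqrt k$.

(ii) Put $t=g^{-1}(D)$ and $u=\sqrt v/D$. Then $\Phi(t-D)=\alpha\Phi(t)$, $E=\{T<Dt\}$, and
$$
P_b(E)=\Phi(t/u),\qquad P_{s+b}(E)=\Phi\big(t/u-M/\sqrt v\big).
$$
Since $t\ge0$ is equivalent to $D\ge z$, statement (ii) follows.

(iii) We distinguish three cases.

*Case $t\ge0$, $u\ge1$.* We have $M/\sqrt v\ge(v+D^2)/(2\sqrt v)\ge D$ and $t/u\le t$. By Appendix A.1,
$$
\frac{P_{s+b}(E)}{P_b(E)}\le\frac{\Phi(t/u-D)}{\Phi(t/u)}\le\frac{\Phi(t-D)}{\Phi(t)}=\alpha .
$$

*Case $t\ge0$, $u<1$.* Now $M\ge D^2$ gives $M/\sqrt v\ge D/u$. As $t-D<0$,
$$
P_{s+b}(E)\le\Phi\big((t-D)/u\big)\le\Phi(t-D)=\alpha\Phi(t)\le\alpha P_b(E).
$$

*Case $t<0$.* Put $k=D^2-2Dt>0$, so that $E=\{D^2-2T>k\}$. For $y\ge0$ define
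$$
H(y)=2\Phi(-\sqrt y)=e^{-y/2}\int_0^\infty\frac{e^{-y'/2}\,dy'}{\sqrt{2\pi(y+y')}} .
$$
The integrand is log-convex in $y$, so $H$ is log-convex by Hölder's inequality. Together with $H(0)=1$ this gives $H(t^2+k)\ge H(t^2)H(k)$. Since $(t-D)^2=t^2+k$,
$$
\alpha=\frac{\Phi(t-D)}{\Phi(t)}=\frac{H(t^2+k)}{H(t^2)}\ge H(k)=2\Phi(-\sqrt k).
$$
By (i), $P_{s+b}(E)\le\alpha/2$. ∎
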